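# Rotating vortex caps on the sphere: a short proof in the sup norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hassainia and Roulley proved that uniformly rotating vortex caps with one or two interfaces bifurcate from zonal ones on the rotating sphere. We give a short proof. We leave the boundary equation undifferentiated and solve it among merely continuous graphs, where the linearized operator has an integrable logarithmic kernel. Regularity comes afterwards, because each interface is a regular level curve of the relative stream function. The proof also removes the non-degeneracy conditions for two interfaces and extends to any number of interfaces.

## 1. Introduction

### Setting

On the unit sphere $\mathbb S^2$ we use the height $z=\cos\theta$ and the longitude $\varphi\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The area element is $d\sigma=dz\,d\varphi$. For a rotation parameter $\gamma\in\mathbb R$, the Euler equations for the absolute vorticity $\omega$ are
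$$
\partial_t\omega+\operatorname{div}(\omega\nabla^\perp\Psi)=0,\qquad \Delta\Psi=\omega-2\gamma z,\qquad \int_{\mathbb S^2}\omega\,d\sigma=0, \tag{1}
$$
where $\nabla^\perp\Psi=\partial_z\Psi\,\partial_\varphi-\partial_\varphi\Psi\,\partial_z$. Since $\Delta z=-2z$, the stream function is
$$
\Psi=\mathcal G\omega+\gamma z,\qquad \mathcal G\omega(\xi)=\int_{\mathbb S^2}G(\xi,\eta)\,\omega(\eta)\,d\sigma(\eta),\qquad G(\xi,\eta)=\frac1{2\pi}\log|\xi-\eta|.
$$

Fix heights $1>z_1>\dots>z_K>-1$, with $z_k=\cos\theta_k$, and nonzero jumps $a_1,\dots,a_K$. Let $E=C(\mathbb T;\mathbb R^K)$, with the sup norm $\|\cdot\|$. For small $f\in E$ put
$$
\omega^f=\omega_S+\sum_{k=1}^K a_k\mathbf 1_{\{z>z_k+f_k(\varphi)\}},\qquad \Psi^f=\mathcal G\omega^f+\gamma z .
$$
The constant $\omega_S$ is determined by the Gauss constraint $\int\omega^0\,d\sigma=0$. We call $\omega^0$ the *zonal cap*, and write $\omega_N=\omega_S+\sum a_k$ for its northernmost value. The angular velocity of the zonal flow at the $k$-th interface is
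$$v_k=\partial_z\Psi^0(z_k).$$

Let $X_m\subset E$ be the closed subspace of even, $2\pi/m$-periodic functions with mean zero. For $f\in X_m$ the regions keep their areas, so $\omega^f$ satisfies the Gauss constraint. The condition for rotation at speed $c$ is
$$
\Psi^f-cz\quad\text{is constant on each interface }\{z=z_k+f_k(\varphi)\}. \tag{2}
$$

**Definition.** *An $m$-fold branch bifurcates at $c_*$* if there is a curve $(c(s),h(s))\in\mathbb R\times X_m$, $|s|<s_0$, with $c(0)=c_*$ and $h(0)=w\cos m\varphi$ for some $w\in\mathbb R^K\setminus\{0\}$, such that, with $f(s)=s\,h(s)$:

1. $s\mapsto(c(s),h(s))$ is continuous into $\mathbb R\times C^{1+\alpha}$ for every $\alpha\in(0,1)$;
2. $\omega^{f(s)}(z,\varphi-c(s)t)$ is a weak solution of (1);
3. near $(c_*,0)$ in $\mathbb R\times X_m$, the solutions of (2) are exactly the pairs $(c,0)$ and $(c(s),f(s))$.

For small $s\neq0$ these caps are not zonal.

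### Results

**Theorem 1.** *Fix $\gamma\in\mathbb R$ and a zonal cap.*

*(a) If $K=1$, then for every $m\ge1$ an $m$-fold branch bifurcates at*
$$c_m=\gamma-(\omega_N-\omega_S)\frac{m-1}{2m}.$$

*(b) If $K=2$, there is $N$, independent of $\gamma$, such that for every $m\ge N$ an $m$-fold branch bifurcates at each of the two distinct real speeds*
$$
c_m^\pm=\frac{v_1+v_2}2+\frac{a_1+a_2}{4m}\pm\frac1{4m}\sqrt{\big(2m(v_1-v_2)+a_1-a_2\big)^2+4a_1a_2q^{2m}} . \tag{3}
$$
*Here*
$$
v_1=\gamma-\frac{\omega_N}{2\cos^2(\theta_1/2)},\qquad v_2=\gamma+\frac{\omega_S}{2\sin^2(\theta_2/2)},\qquad q=\tan\frac{\theta_1}2\cot\frac{\theta_2}2\in(0,1).
$$
*When $v_1\ne v_2$, it suffices that $m|v_1-v_2|\ge|a_1|+|a_2|$.*

For general $K$, call an index $j$ *good* if there is no $k$ with $v_k=v_j$ and $a_k/a_j\in\{2,3,\dots\}$. Let $J$ be the number of good indices. An index maximizing $|a_j|$ is good, so $J\ge1$. If the $v_k$ are distinct, then $J=K$.

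**Theorem 2.** *For every zonal cap and all sufficiently large $m$, there are at least $J$ distinct speeds at which an $m$-fold branch bifurcates.*

### Previous work

In the plane, rotating patches near the disc are due to Burbea [2] and Hmidi–Mateu–Verdera [3]. Those near an annulus are due to de la Hoz–Hmidi–Mateu–Verdera [4].

On the sphere, following numerical work of Polvani and Dritschel [5] among others, existence was proved by García, Hassainia and Roulley [1]. Theorem 1(a) is their Theorem 1.1. For $K=2$ and large $m$, their Theorem 1.2 asserts at least one branch. Its precise form, Theorem 3.1, gives two branches if $v_1\neq v_2$. If $v_1=v_2$, it gives a branch at $c_m^+$ or $c_m^-$ under one of eight sets of further conditions.

The proof in [1] works with the $\varphi$-derivative of (2), as a map from $C^{1+\alpha}$ to $C^\alpha$. Most of it is devoted to two tasks: showing that this map is $C^1$, by Hölder estimates for singular kernels, and excluding spectral collisions case by case.

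I know of no other proof on the sphere. The recent treatments of the planar problem, namely the simplified proof in García's survey [6] and Hmidi's monograph [7], also carry out the bifurcation argument in Hölder spaces.

### What is new

* **The functional setting.** We bifurcate in the space of continuous functions. Differentiability of the nonlinear map and compactness of its nonlocal linearization both follow from one truncation of the logarithm (Lemma 3).
* **The spectral argument.** The analysis of collisions is replaced by a comparison between a quadratic polynomial and an exponential (Section 4).
* **Stronger conclusions.** Two interfaces always give two branches. Local uniqueness holds in the sup norm. Theorem 2 treats three or more interfaces, a case left open in [1, Remark 1.2].

Several ingredients are known. Equation (2) is classical, and an undifferentiated form of it is used, in Hölder spaces, for a three-dimensional model in [8]. The height $z$ is the spherical version of the area-preserving polar variable used in [6]. The view of the boundary as a level set of the relative stream function underlies the regularity results of [9, 10].

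We use no lemma from [1]. Besides textbook analysis, the proof of Theorem 1 needs only the following result, which is [11, Theorem 1.7] applied to $T(f)-cf$.

**Crandall–Rabinowitz theorem.** *Let $X$ be a Banach space, and let $T$ be a $C^1$ map from a neighbourhood of $0\in X$ into $X$, with $T(0)=0$. Suppose that $T'(0)-c_*$ has a one-dimensional kernel $\mathbb Rh_*$, and a range of codimension one that does not contain $h_*$. Then, near $(c_*,0)$, the solutions of $T(f)=cf$ are the pairs $(c,0)$ and a curve $(c(s),s\,h(s))$, where $c$ and $h$ are continuous, $c(0)=c_*$ and $h(0)=h_*$.*

### Comparison with the statements in [1]

These remarks refer to the arXiv version of [1].

*Sign of the rotation.* System (1) is the system of [1] with $\gamma=-\widetilde\gamma$, whereas the speeds printed there have $\widetilde\gamma$ in place of $\gamma$. The cause is a sign slip in the proof of Lemma 2.1 there: the vorticity $2\widetilde\gamma\cos\theta$ contributes $+\widetilde\gamma\sin\theta$ to $\partial_\theta\Psi$. This only reverses the sense of rotation of the sphere, and we allow every $\gamma$.

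*The formula for $c_m^\pm$.* The factor $4$ in the last term of (3) is missing in [1, Lemma 3.2]. In both papers $c_m^\pm$ are the eigenvalues of the same matrix, up to conjugation by $\operatorname{diag}(\sin\theta_1,\sin\theta_2)$.

*The symmetric band.* The cap with $\theta_1+\theta_2=\pi$ and values $(\omega_N,0,-\omega_N)$ has $v_1=v_2$ and satisfies none of the eight conditions. It falls under the statement of [1, Theorem 1.2], and Theorem 1(b) covers it.

*Normalization.* The proof in [1] lets $\omega_N$ vary along the branch to restore the Gauss constraint. Here all vorticity values and all areas stay fixed.

## 2. The equation on continuous graphs

Choose $\delta>0$ so that the intervals $[z_k-\delta,z_k+\delta]$ are disjoint and lie in $(-1,1)$. Let $B=\{f\in E:\|f\|<\delta\}$. For $f\in B$, let $\xi_k^f(\varphi)\in\mathbb S^2$ be the point of height $z_k+f_k(\varphi)$ and longitude $\varphi$. These points stay away from the poles, so there is $\kappa>0$ with
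$$
|\xi_j^f(\varphi)-\xi_k^g(\varphi')|\ge\kappa|\varphi-\varphi'|\qquad\text{for all }f,g\in B\text{ and all }j,k. \tag{4}
$$
Here $|\varphi-\varphi'|$ is the distance in $\mathbb T$. This bound needs no regularity of $f$ or $g$.

We recall the standard estimate for the Green operator. Let $0<\beta<1$. For nonzero $x,y\in\mathbb R^3$ and $\mu=\min(|x|,|y|)$,
$$
\big|\log|x|-\log|y|\big|\le\frac{|x-y|^\beta}{\beta\mu^\beta},\qquad
\left|\frac{x}{|x|^2}-\frac y{|y|^2}\right|=\frac{|x-y|}{|x||y|}\le\frac{2|x-y|^\beta}{\mu^{1+\beta}}. \tag{5}
$$
These follow from $\log(1+t)\le t^\beta/\beta$ and $|x-y|\le2\max(|x|,|y|)$.

The gradient of $\mathcal G\omega$ is the tangential part of $\frac1{2\pi}\int\frac{\xi-\eta}{|\xi-\eta|^2}\omega(\eta)\,d\sigma(\eta)$. Since $|\xi-\cdot|^{-\nu}$ is integrable on $\mathbb S^2$ for $\nu<2$, (5) and Hölder's inequality give
$$\|\mathcal G\omega\|_{C^{1+\beta}}\le C\|\omega\|_{L^p}\qquad\text{for }\ \frac2{1-\beta}<p<\infty.$$
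Also $\|\omega^f-\omega^g\|_{L^p}\le C\|f-g\|^{1/p}$. Hence
$$
f\mapsto\Psi^f\quad\text{is bounded and continuous from }B\text{ into }C^{1+\beta}(\mathbb S^2). \tag{6}
$$

Define $\Phi:B\to E$ by $\Phi(f)_j=\Psi^f\circ\xi_j^f$. Condition (2) says that $\Phi(f)-cf$ is a constant vector.

**Lemma 3.** *The map $\Phi$ is $C^1$, and $\Phi'(f)=V(f)-S(f)$, where*
$$
(V(f)h)_j=(\partial_z\Psi^f\circ\xi_j^f)\,h_j,\qquad
(S(f)h)_j(\varphi)=\sum_ka_k\int_{\mathbb T}G\big(\xi_j^f(\varphi),\xi_k^f(\varphi')\big)h_k(\varphi')\,d\varphi'.
$$
*The operator $S(f)$ is compact on $E$.*

*Proof.* Define $S_\varepsilon(f)$ by replacing $G$ with the continuous kernel $G_\varepsilon=\frac1{2\pi}\log\max(|\xi-\eta|,\varepsilon)$. By uniform continuity of $G_\varepsilon$ and the Arzelà–Ascoli theorem, $S_\varepsilon(f)$ is compact on $E$ and norm-continuous in $f$. At the pairs of points in (4),
$$
|G-G_\varepsilon|\le\frac1{2\pi}\log^+\frac{\varepsilon}{\kappa|\varphi-\varphi'|},
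$$
and the integral of the right side in $\varphi'$ is at most $\varepsilon/(\pi\kappa)$. Thus $S_\varepsilon(f)\to S(f)$ in operator norm, uniformly in $f\in B$. So $S(f)$ also maps $E$ to $E$, is compact, and is norm-continuous in $f$. By (6), $V(f)$ is norm-continuous in $f$, and hence so is $L(f):=V(f)-S(f)$.

To identify the derivative, fix $f,f+h\in B$, an index $j$ and a longitude $\varphi$. For $s,t\in[0,1]$ put
$$u(s,t)=\Psi^{f+sh}\big(\xi_j^{f+th}(\varphi)\big).$$
By (6), $\partial_tu=\partial_z\Psi^{f+sh}(\xi_j^{f+th}(\varphi))\,h_j(\varphi)$ is continuous. Integrating $G$ against $\omega^{f+sh}-\omega^f$ and using Fubini's theorem gives
$$
u(s,t)-u(0,t)=-\sum_ka_k\int_0^s\!\!\int_{\mathbb T}G\big(\xi_j^{f+th}(\varphi),\xi_k^{f+s'h}(\varphi')\big)h_k(\varphi')\,d\varphi'\,ds' .
$$
The inner integral is continuous in $(s',t)$, by the same truncation. So $u$ is $C^1$, and $\frac{d}{dt}u(t,t)=(L(f+th)h)_j(\varphi)$. Integrating over $[0,1]$ and taking the supremum over $j$ and $\varphi$, we obtain
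$$
\|\Phi(f+h)-\Phi(f)-L(f)h\|\le\sup_{0\le t\le1}\|L(f+th)-L(f)\|\,\|h\|=o(\|h\|).\qquad\blacksquare
$$

We now compute $\Phi'(0)$. Put $r_k=\tan(\theta_k/2)$ and $q_{jk}=\min(r_j,r_k)/\max(r_j,r_k)$. The formula for chordal distance in stereographic coordinates reads
$$
|\xi_j^0(\varphi)-\xi_k^0(\varphi')|=\frac{2\,|r_je^{i\varphi}-r_ke^{i\varphi'}|}{\sqrt{(1+r_j^2)(1+r_k^2)}} .
$$
So, up to an additive constant, $G(\xi_j^0(\varphi),\xi_k^0(\varphi'))$ equals
$$
\frac1{2\pi}\log\big|1-q_{jk}e^{i(\varphi-\varphi')}\big|=-\frac1{2\pi}\sum_{n\ge1}\frac{q_{jk}^n}{n}\cos n(\varphi-\varphi'),
$$
with convergence in $L^2$. Therefore, for $w\in\mathbb R^K$ and $n\ge1$,
$$
\Phi'(0)[w\cos n\varphi]=(M_nw)\cos n\varphi,\qquad (M_n)_{jk}=v_j\delta_{jk}+\frac{a_kq_{jk}^n}{2n}. \tag{7}
$$

## 3. A bifurcation criterion

Call an eigenvalue of $M_m$ *resonant* if it equals some $v_k$, or if it is also an eigenvalue of $M_{\ell m}$ for some integer $\ell\ge2$.

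**Proposition 4.** *An $m$-fold branch bifurcates at every real, algebraically simple, non-resonant eigenvalue $c_*$ of $M_m$.*

*Proof.* **Step 1: continuous solutions.** Let $T(f)$ be $\Phi(f)$ minus its mean. The map $\Phi$ commutes with translations and reflections of $\varphi$, because $G$ is invariant under isometries. So $T$ is a $C^1$ map from $B\cap X_m$ to $X_m$ with $T(0)=0$, and (2) reads $T(f)=cf$.

By Lemma 3, $T'(0)-c_*$ is a compact perturbation of the invertible operator $\operatorname{diag}(v_k-c_*)$. It is therefore Fredholm of index zero.

Let $w$ span $\ker(M_m-c_*)$. Taking Fourier coefficients and using (7) and non-resonance, we see that the kernel of $T'(0)-c_*$ is spanned by $h_*=w\cos m\varphi$. If $h_*$ were in the range, then $w$ would be in the range of $M_m-c_*$, contrary to algebraic simplicity.

The Crandall–Rabinowitz theorem now gives a continuous curve $(c(s),h(s))$ in $\mathbb R\times X_m$ with property 3.

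**Step 2: regularity.** Write $c=c(s)$, $f=s\,h(s)$ and
$$H=\Psi^f-cz,\qquad b_j=\partial_zH\circ\xi_j^f.$$
By (6), $b_j\to v_j-c_*\ne0$ uniformly as $s\to0$. Shrink $s_0$ so that $c(s)$, $h(s)$ and $1/b_j$ are uniformly bounded.

The $j$-th interface is a continuous graph inside a level set of the $C^1$ function $H$, and $\partial_zH\neq0$ on it. By the implicit function theorem, $f_j$ is $C^1$ and
$$f_j'=-(\partial_\varphi H\circ\xi_j^f)/b_j .$$
So the curves $\xi_j^f$ are Lipschitz, uniformly in $s$. Then (6) shows that $f_j'$ and $1/b_j$ are bounded in $C^\beta$, uniformly in $s$, for each $\beta\in(0,1)$.

To get the same bound for $h=f/s$, we use rotation invariance. The vector $\Phi(f(\cdot+\tau))-cf(\cdot+\tau)$ does not depend on $\tau$. Differentiating at $\tau=0$ gives
$$b_jf_j'=(S(f)f')_j .$$
By (4), (5) and the Lipschitz bound, the kernel of $S(f)$ changes between $\varphi=\varphi_1$ and $\varphi=\varphi_2$ by at most
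$$C|\varphi_1-\varphi_2|^\beta\big(|\varphi_1-\varphi'|^{-\beta}+|\varphi_2-\varphi'|^{-\beta}\big).$$
This is integrable in $\varphi'$. Together with the usual interpolation inequality, it gives
$$
\|f'\|_{C^\beta}\le C\|f'\|\le\tfrac12\|f'\|_{C^\beta}+C'\|f\|,
$$
with constants independent of $s$.

Thus $h(s)$ is bounded in $C^{1+\beta}$. Since it is continuous in the sup norm, it is continuous in $C^{1+\alpha}$ for every $\alpha<\beta$, again by interpolation. As $\beta<1$ is arbitrary, property 1 holds.

**Step 3: the Euler equations.** For $\omega^f(z,\varphi-ct)$, the first equation in (1) becomes $\operatorname{div}(\omega^f\nabla^\perp H)=0$. Let $D$ be one of the regions on which $\omega^f$ is constant. Its boundary consists of closed $C^1$ curves, on each of which $H$ is constant. For $\chi\in C^\infty(\mathbb S^2)$, Stokes' theorem gives
$$
\int_D\nabla^\perp H\cdot\nabla\chi\,d\sigma=\int_DdH\wedge d\chi=\oint_{\partial D}H\,d\chi=0 .
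$$
Multiplying by the value of $\omega^f$ on $D$ and summing over the regions proves property 2. $\blacksquare$

Since $f\in C^{1+\alpha}$, we may now differentiate (2) in $\varphi$. The result is the contour dynamics equation of [1].

## 4. Proof of Theorem 1

On zonal functions, $\Delta=\partial_z(1-z^2)\partial_z$. Hence
$$W(z):=(1-z^2)(\partial_z\Psi^0-\gamma)$$
satisfies $W'=\omega^0$. It vanishes at $z=\pm1$ because $\nabla\Psi^0$ is bounded. Integrating from each pole gives
$$
(1+z_1)(v_1-\gamma)=-\omega_N,\qquad(1-z_K)(v_K-\gamma)=\omega_S. \tag{8}
$$

### One interface

Adding the two identities in (8) gives $v_1=\gamma-a_1/2$, where $a_1=\omega_N-\omega_S$. So
$$M_n=v_1+\frac{a_1}{2n}=\gamma-a_1\frac{n-1}{2n}.$$
These numbers are pairwise distinct and differ from $v_1$. Proposition 4 proves (a).

### Two interfaces

The formulas for $v_1$ and $v_2$ are (8). We have $q=q_{12}$, and the eigenvalues of $M_m$ are given by (3). It remains to show that, for large $m$, the radicand in (3) is positive and neither eigenvalue is resonant.

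For a real eigenvalue $c$ of $M_m$, put
$$
x_j=\frac{2m(c-v_j)}{a_j},\qquad Q(t)=(1-tx_1)(1-tx_2),\qquad\lambda=q^{2m}\in(0,1).
$$
By (7),
$$
\det(M_{\ell m}-c)=\frac{a_1a_2}{4\ell^2m^2}\big(Q(\ell)-\lambda^\ell\big).
$$
In particular $Q(1)=\lambda$.

**Claim.** *If $c$ is resonant, then $x_1,x_2\in[0,1)$.*

If $c\in\{v_1,v_2\}$, then one $x_j$ is $0$ and the other is $1-\lambda$.

Otherwise $Q$ agrees with the strictly convex function $\lambda^t$ at $t=0$, $t=1$ and some $t=\ell\ge2$. Its quadratic coefficient $x_1x_2$ is therefore positive. Since $Q(1)>0$, the numbers $x_1,x_2$ also lie on the same side of $1$. They are not both negative, since $Q(1)<1$. They do not both exceed $1$, since $Q(\ell)<Q(1)$. This proves the claim.

**Case $v_1\ne v_2$.** Let $m|v_1-v_2|\ge|a_1|+|a_2|$. The radicand is at least $(|a_1|+|a_2|)^2-4|a_1a_2|\lambda$, which is positive. By the claim, a resonance would give
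$$2m|v_1-v_2|=|a_1x_1-a_2x_2|<|a_1|+|a_2|,$$
a contradiction.

**Case $v_1=v_2$.** The piecewise linear function $W$ agrees with the parabola $(v_1-\gamma)(1-z^2)$ at its four nodes $-1,z_2,z_1,1$. Its three slopes, which are the values of $\omega^0$, are therefore monotone. As the jumps are nonzero, $a_1a_2>0$. So the radicand is positive for every $m$.

Now $a_1x_1=a_2x_2$. The rest of the argument is symmetric in the two indices, so assume $\rho:=a_2/a_1\ge1$. Then $x_1=\rho x_2$. Take $m$ so large that
$$
q^m<\frac12\quad\text{and}\quad\Big(\rho,\ \rho\,\frac{1+q^m}{1-q^m}\Big]\ \text{contains no integer}. \tag{9}
$$

Suppose that $c$ is resonant. We cannot have $c=v_1$, since then $Q(1)=1$. So $Q(\ell)=\lambda^\ell$ for some integer $\ell\ge2$, and the claim gives $0<x_2\le x_1<1$. From $(1-x_1)^2\le Q(1)=q^{2m}$ we get
$$1-q^m\le x_1<1 .$$
Hence $\ell x_1>1$, and $Q(\ell)>0$ forces $\ell x_2>1$. From $(\ell x_2-1)^2\le Q(\ell)\le q^{2m}$ we get
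$$1<\ell x_2\le1+q^m .$$
So the integer $\ell=\rho\,(\ell x_2)/x_1$ lies in the interval in (9), a contradiction.

In both cases the threshold for $m$ is independent of $\gamma$, and Proposition 4 applies to both $c_m^+$ and $c_m^-$. $\blacksquare$

## 5. Any number of interfaces: proof of Theorem 2

This section is not needed for Theorem 1. By Theorem 1(a) we may assume $K\ge2$. Put $q=\max_{j\ne k}q_{jk}<1$.

By Gershgorin's theorem [12, Theorem 6.1.1], the eigenvalues of $M_n$ lie in the discs
$$
\Big|c-v_k-\frac{a_k}{2n}\Big|\le\frac{q^n}{2n}\sum_i|a_i|,\qquad k=1,\dots,K.
$$
Moreover, a union of $d$ of these discs that is disjoint from the others contains exactly $d$ eigenvalues, counted with multiplicity.

Fix a good index $j$ and let $I=\{k:(v_k,a_k)=(v_j,a_j)\}$. All indices in $I$ are good, and their discs coincide. For large $n=m$, every other disc lies at distance at least a positive constant times $1/m$ from this common disc. The common disc therefore contains exactly $|I|$ eigenvalues of $M_m$. By Proposition 4, it suffices to show that each such eigenvalue $c$ is non-resonant, real and simple.

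**Non-resonance.** We have $2m(c-v_j)=a_j+O(q^m)$. A resonance would give
$$2m(v_j-v_k)+a_j-a_k/\ell=O(q^m)$$
for some $k$ and some $\ell\in\{2,3,\dots,\infty\}$, where $\ell=\infty$ stands for $c=v_k$. The implied constant does not depend on $\ell$. For large $m$, however, the left side is bounded away from zero uniformly in $\ell$. This is clear if $v_k\ne v_j$, and it follows from the goodness of $j$ if $v_k=v_j$.

**Reality and absence of Jordan blocks.** We use the classical Krein signature argument. Let $A=\operatorname{diag}(a_k)$. By (7), $AM_m$ is real and symmetric.

Let $w\in\mathbb C^K$ be any eigenvector for $c$, with $\max|w_k|=1$. For $k\notin I$, row $k$ of $(M_m-c)w=0$ gives $w_k=O(q^m)$. So, for large $m$,
$$w^*Aw=a_j\sum_{k\in I}|w_k|^2+O(q^{2m})\ne0 .$$
Since $c\,w^*Aw=w^*AM_mw$ is real, $c$ is real. If $w=(M_m-c)y$ for some $y$, then $w^*Aw=(A(M_m-c)w)^*y=0$, which is impossible. Hence $c$ has no nontrivial Jordan block.

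**Simplicity.** It remains to show that the eigenspace is one-dimensional. For this it is enough that every eigenvector has $w_1\ne0$.

Suppose that the first nonzero entry is $w_k$, with $k>1$. For $i\ge k$ we have $q_{1i}=q_{1k}q_{ki}$, so row $1$ of $(M_m-c)w=0$ gives
$$\sum_{i\ge k}a_iq_{ki}^mw_i=0.$$
Row $k$ then reads $(v_k-c)w_k=0$, contrary to non-resonance. $\blacksquare$

## References

[1] C. García, Z. Hassainia, E. Roulley, *Dynamics of vortex cap solutions on the rotating unit sphere*, J. Differential Equations 417 (2025), 1–63; arXiv:2306.00154.

[2] J. Burbea, *Motions of vortex patches*, Lett. Math. Phys. 6 (1982), 1–16.

[3] T. Hmidi, J. Mateu, J. Verdera, *Boundary regularity of rotating vortex patches*, Arch. Ration. Mech. Anal. 209 (2013), 171–208.

[4] F. de la Hoz, T. Hmidi, J. Mateu, J. Verdera, *Doubly connected V-states for the planar Euler equations*, SIAM J. Math. Anal. 48 (2016), 1892–1928.

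[5] L. M. Polvani, D. G. Dritschel, *Wave and vortex dynamics on the surface of a sphere*, J. Fluid Mech. 255 (1993), 35–64.

[6] C. García, *Survey on periodic vortex patches*, arXiv:2607.12577 (2026).

[7] T. Hmidi, *Rotating vortex patches: rigidity, bifurcation, and unified structures*, arXiv:2609.07895 (2026).

[8] C. García, T. Hmidi, J. Mateu, *Time periodic solutions for 3D quasi-geostrophic model*, Comm. Math. Phys. 390 (2022), 617–756.

[9] Z. Hassainia, N. Masmoudi, M. H. Wheeler, *Global bifurcation of rotating vortex patches*, Comm. Pure Appl. Math. 73 (2020), 1933–1980.

[10] Y. Wang, G. Zhang, M. Zhou, *Boundary regularity of uniformly rotating vortex patches and an unstable elliptic free boundary problem*, arXiv:2306.03498 (2023).

[11] M. G. Crandall, P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971), 321–340.

[12] R. A. Horn, C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
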